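\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\k{\mathsf{k}}
\def\C{\mathcal{C}}
\def\X{\mathcal{X}}
\def\T{\mathcal{T}}
\def\Sc{\mathcal{S}}
\def\Oc{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\title{The nilpotent commutator and the dimension of the variety of commuting triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\X_n$ be the variety of triples of commuting $n\times n$ matrices over an algebraically closed field of characteristic zero. Then $\dim\X_n-n^2$ is the number of parameters needed to classify commuting pairs up to conjugation. Known constructions show that it is at least $n^2/15+O(1)$. We prove that it is at most $n^2/8+2n$, by a recursion on the Jordan type of one of the matrices. For triples in which every product of three matrices vanishes, we find the dimension exactly when $n$ is large: it is $n^2+\lfloor n^2/15\rfloor$, or one less if $n\equiv\pm1\pmod{15}$. We conjecture, but do not prove, that $1/15$ is the correct constant for all of $\X_n$.
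\end{abstract}

\section*{Introduction}

Let $\k$ be an algebraically closed field of characteristic zero. For a nilpotent $n\times n$ matrix $B$ of Jordan type $P$, write $\C_B$ for its centralizer and $\mathcal N_B\subset\C_B$ for its nilpotent commutator. We study the variety
$$\X_n=\{(X_1,X_2,X_3)\in \mathcal{M}at_n(\k)^3\mid X_iX_j=X_jX_i \mbox{ for all } i,j\}$$
and the number $\gamma(n)=\dim\X_n-n^2$.

The generic element of $\mathcal N_B$ is now well understood. Its Jordan type is computed by P.~Oblak's recursive process. L.~Khatami \cite{Kha} showed that the outcome of this process does not depend on the choices made, and R.~Basili \cite{Basili} proved Oblak's conjecture. The Box Theorem \cite{IKM} describes the fibers of the resulting map on partitions; see the survey \cite{Kos}. The non-generic commuting pairs are far more numerous, and $\gamma(n)$ measures how numerous. Indeed, the fiber of $\X_n$ over a pair $(X_1,X_2)$ has dimension $n^2$ minus the dimension of the orbit of that pair. So $\gamma(n)$ is the largest number of parameters in a family of conjugacy classes of commuting pairs.

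The variety of commuting pairs is irreducible of dimension $n^2+n$ \cite{MT,Ger}. For $r\ge7$ and $n\ge 4$, the dimension of the variety of commuting $r$-tuples was found by P.~Levy, N.~Ngo and K.~\v{S}ivic \cite{LNS}. For triples, $\X_n$ is irreducible of dimension $n^2+2n$ when $n\le10$ \cite{Siv3}, and reducible when $n\ge29$. Reducibility is proved with block triangular families that go back to R.~Guralnick \cite{Gur} and to J.~Holbrook and M.~Omladi\v{c} \cite{HO}; see also \cite{Siv3} and the recent paper \cite{Siv26}. For the best choice of block sizes, these families give $\gamma(n)\ge\kappa(n)+3$ for $n\geq 14$, where
$$\kappa(n)=\left\{\begin{array}{ll}\lfloor n^2/15\rfloor-1&\mbox{if } n\equiv\pm1\pmod{15},\\ \lfloor n^2/15\rfloor&\mbox{otherwise.}\end{array}\right.$$
We know of no earlier upper bound that comes close to this.

In the first section we bound the commuting pairs inside $\C_B$ by those inside the centralizer of a smaller matrix, whose Jordan blocks are shorter by two. This leads to Theorem \ref{upper}, which says that $\gamma(n)\le n^2/8+2n$ for all $n$. Thus $\dim\X_n/n^2$ lies asymptotically between $16/15$ and $9/8$. In the second section we consider the triples with cube zero. Theorem \ref{cube} shows that, for large $n$, they form a variety of dimension exactly $n^2+\kappa(n)$. It also shows that $29$ is the first size at which such triples can prove reducibility by a dimension count (Corollary \ref{29}). We do not close the gap between $1/15$ and $1/8$ for arbitrary triples.

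Several ingredients are borrowed. Passing to the centralizer of a generic member of a tuple is also the approach of \cite{LNS}. Lemma \ref{bilinear} is the geometric form of counting solutions with additive characters, and our use of it in Proposition \ref{recursion} is modeled on Gallagher's inequality for class numbers \cite{Gal}. The weight one part of a centralizer, used in Lemma \ref{adjacent}, appears in Panyushev's work on the nilpotent commutator \cite{Pa}. The rank estimate in Section 2 extends Strassen's commutator bound \cite{Str}.

\section{Commuting pairs in the nilpotent commutator}

\noindent{\bf Notation.} We write $n_p\geq0$ for the multiplicity of $p$ in $P$, and $\Oc_P$ for the conjugacy class of $B$. We put
$$s=\sum_{p\ge2}n_p,\qquad u=\sum_{p\ge4}n_p,\qquad m=\sum_{p\ge3}(p-2)n_p=n-n_1-2s.$$
The restriction of $B$ to the image of $B^2$ is denoted by $B^\flat$. It is a nilpotent matrix of size $m$. We set $\gamma(0)=0$ and $x_+=\max(x,0)$.

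\begin{lemma}\label{bilinear}
{\rm (a)} Let $\beta:E_1\times E_2\to E_3$ be bilinear, and let $\Xi_j$ be the set of $\xi\in E_3^*$ for which the form $\xi\circ\beta$ has rank $j$. Then
$$\dim\beta^{-1}(0)=\dim E_1+\dim E_2-\dim E_3+\max_j\,(\dim\Xi_j-j).$$

{\rm (b)} The zero set of a system of polynomials of degree at most two has dimension at most that of the zero set of their quadratic parts.
\end{lemma}

\begin{proof}
(a) Let $I=\{(v,\xi)\mid \xi\circ\beta(v,\cdot)=0\}\subset E_1\times E_3^*$. If $\beta(v,\cdot)$ has rank $i$, the fibers of $\beta^{-1}(0)$ and $I$ over $v$ have dimensions $\dim E_2-i$ and $\dim E_3-i$. Hence $\dim\beta^{-1}(0)=\dim I+\dim E_2-\dim E_3$. The fiber of $I$ over $\xi\in\Xi_j$ has dimension $\dim E_1-j$.

(b) The quadratic parts vanish at the points at infinity of the zero set.
\end{proof}

We next fix coordinates on $\C_B$. Write $\k^n=\bigoplus_p\k[x]/(x^p)\otimes W_p$, where $\dim W_p=n_p$ and $B$ acts as $x$. The block of $Y\in\C_B$ that maps the $q$-th summand to the $p$-th has the form
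$$Y_{pq}=x^{(p-q)_+}\sum_{i=0}^{\min(p,q)-1}x^i\,Y_{pq}^{(i)},\qquad Y^{(i)}_{pq}\in\Hom(W_q,W_p),$$
and the coefficients $Y^{(i)}_{pq}$ are arbitrary.

\begin{definition}
The coefficient $Y^{(i)}_{pq}$ has {\it depth} $i$ and {\it weight} $|p-q|+2i$. We denote by $\C_B(j)$ the part of $\C_B$ of weight $j$.
\end{definition}

The elements with no coefficients of depth less than $i$ form the ideal $B^i\C_B$. Counting coefficients gives
\begin{equation}\label{dims}
\dim\C_B=(n_1+s)^2+s^2+\dim\C_{B^\flat},\qquad \dim B\C_B=s^2+\dim\C_{B^\flat}.
\end{equation}
The weight is the eigenvalue of $\mathrm{ad}\,H$ for the $\mathfrak{sl}_2$-triple $(B,H,F)$ in which $H$ acts on $x^i\otimes W_p$ by $2i-p+1$. The centralizer of this triple is $L=\prod_p\GL(W_p)$, with Lie algebra $\C_B(0)$.

\begin{definition}
We call $Y\in\C_B$ {\it subordinate} to $B$ if $B+tY\in\overline{\Oc_P}$ for all $t\in\k$. Let $\Sc_B$ be the variety of commuting pairs $(Y,Z)$ of elements subordinate to $B$.
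\end{definition}

\begin{lemma}\label{adjacent}
If $Y$ is subordinate to $B$, then its weight zero part vanishes. Its weight one part lies in a fixed subvariety of $\C_B(1)$ of dimension at most $\sum_p n_pn_{p+1}$.
\end{lemma}

\begin{proof}
Write $Y=Y_0+Y_1+\cdots$ by weight. The tangent space to $\overline{\Oc_P}$ at $B$ is $[\mathfrak{gl}_n,B]$, which is the orthogonal complement of $\C_B$ for the trace form. It contains $Y$, and the trace form is nondegenerate on $\C_B(0)$. So $Y_0=0$.

The cone $\overline{\Oc_P}$ is stable under conjugation by the one-parameter subgroup of $H$. Conjugating and rescaling $B+t\epsilon Y$, we find that it contains $B+tY_1+t\epsilon Y_2+\cdots$ for all $\epsilon\ne0$. Hence it contains $B+tY_1$. Let $G=[F,Y_1]$, so that $[B,G]=Y_1$. The curve
$$\exp(t\,\mathrm{ad}\,G)(B+tY_1)=B+\tfrac12t^2[G,Y_1]+O(t^3)$$
lies in $\overline{\Oc_P}$. Therefore $[G,Y_1]$ is a tangent vector at $B$, and it is orthogonal to $\C_B(0)$. In terms of the $L$-invariant alternating form $\omega(Y',Y'')=\tr([F,Y']Y'')$ on $\C_B(1)$, this says that
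\begin{equation}\label{moment}
\omega(Y_1,[e,Y_1])=0\quad\mbox{for all } e\in\C_B(0).
\end{equation}

The form $\omega$ is nondegenerate, because $\mathrm{ad}\,F$ maps $\C_B(1)$ injectively into $\C_F$, and $\C_F\cap[\mathfrak{gl}_n,B]=0$. We have $\C_B(1)=R\oplus R'$, where
$$R=\bigoplus_p\Hom(W_p,W_{p+1}),\qquad R'=\bigoplus_p\Hom(W_{p+1},W_p).$$
Invariance under the center of $L$ makes $R$ and $R'$ isotropic, so $\omega$ identifies $R'$ with $R^*$. For $Y_1=(\alpha,\alpha')$, Equation \ref{moment} says that $\alpha'$ annihilates the tangent space to the $L$-orbit of $\alpha$. The pairs of this kind lying over one orbit form a set of dimension $\dim R=\sum_pn_pn_{p+1}$. Finally, $L$ has finitely many orbits on $R$, since $R$ is a space of representations of a quiver of type $A$.
\end{proof}

The next lemma accounts for the Jordan blocks of size two.

\begin{lemma}\label{two}
Consider $u\times b$ matrices $U,U'$, $b\times u$ matrices $D,D'$ and $b\times b$ matrices $K,K'$. The equations
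$$UK'-U'K=0,\qquad KD'-K'D=0$$
define a variety of dimension $4bu+2b^2-2b\min(b,u)$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{bilinear}(a). A linear functional on the target is a pair of matrices $(\theta,\theta')$, say of ranks $i,j\le\min(b,u)$. The associated form is
$$\tr K'(\theta U-D\theta')-\tr K(\theta U'-D'\theta').$$
The matrices $\theta U-D\theta'$ fill a space of dimension $bi+bj-ij$, so the form has rank $2(bi+bj-ij)$. The pairs of ranks $(i,j)$ form a set of dimension $i(b+u-i)+j(b+u-j)$. This dimension exceeds the rank by $(i+j)(u-b)-(i-j)^2$, whose maximum is $2b(u-b)_+$. So the variety has dimension $4bu+2b^2-2bu+2b(u-b)_+$.
\end{proof}

\begin{proposition}\label{recursion}
We have $\dim\Sc_B-\dim\C_B\le\Phi(P)+\gamma(m)$, where
$$\Phi(P)=2\sum_pn_pn_{p+1}+4\sum_{q\ge p+2}n_pn_q-n_1^2-2n_1s-2n_2\min(n_2,u).$$
\end{proposition}

\begin{proof}
Let $\delta$ be the dimension of the variety of commuting pairs in $\C_{B^\flat}$. The commuting triples whose first member is conjugate to $B^\flat$ form a subset of $\X_m$ of dimension $m^2-\dim\C_{B^\flat}+\delta$. Hence
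\begin{equation}\label{delta}
\delta\le\dim\C_{B^\flat}+\gamma(m).
\end{equation}
We choose the coordinates of $(Y,Z)\in\Sc_B$ in three steps.

\medskip
\noindent{\bf Step 1.} {\it The coefficients of depth zero.} By Lemma \ref{adjacent}, the diagonal ones vanish, and those with $|p-q|=1$ lie in a variety of dimension at most $2\sum_pn_pn_{p+1}$. We impose no condition on those with $|p-q|\ge2$, which number $4\sum_{q\ge p+2}n_pn_q$.

\medskip
\noindent{\bf Step 2.} {\it The coefficients of positive depth, other than $K=Y_{22}^{(1)}$ and $K'=Z^{(1)}_{22}$.} Fix the coefficients of Step 1, and let $Y_+,Z_+\in B\C_B$ be the remaining parts of $Y,Z$. We impose only the vanishing of the coefficients of $[Y,Z]$ of depth at least two. These belong to blocks with $p,q\ge3$, so they do not involve $K$ or $K'$. Their quadratic parts are the coefficients of $[Y_+,Z_+]\in B^2\C_B$.

Write $Y_+=BY'$ and $Z_+=BZ'$. Then $[Y_+,Z_+]=B^2[Y',Z']$ vanishes exactly when $Y'$ and $Z'$ commute on the image of $B^2$. The map $B\C_B\to\C_{B^\flat}$ that sends $BY'$ to the restriction of $Y'$ is well defined and surjective. By Equation \ref{dims}, its kernel has dimension $s^2$. Thus the commuting pairs in $B\C_B$ form a variety of dimension $2s^2+\delta$. By Lemma \ref{bilinear}(b), the coefficients of Step 2 lie in a set of dimension at most $2s^2+\delta-2n_2^2$.

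\medskip
\noindent{\bf Step 3.} {\it The matrices $K$ and $K'$.} Let $U$ and $D$ collect the coefficients $Y^{(0)}_{p2}$ and $Y^{(0)}_{2p}$ with $p\ge4$. Define $U'$ and $D'$ in the same way from $Z$. The depth one coefficients of $[Y,Z]$ in the blocks $(p,2)$ and $(2,p)$, for $p\ge4$, are affine functions of $(K,K')$. Their linear parts are $UK'-U'K$ and $KD'-K'D$. So the possible $(K,K')$ lie in a translate of the kernel of this linear map.

Stratify the space of $(U,U',D,D')$ by the dimension of the kernel. By Lemma \ref{two}, the dimension of a stratum plus that of the kernel is at most $4n_2u+2n_2^2-2n_2\min(n_2,u)$. The term $4n_2u$ was already counted in Step 1.

\medskip
Adding the three contributions, we obtain
$$\dim\Sc_B\le2\sum_pn_pn_{p+1}+4\sum_{q\ge p+2}n_pn_q-2n_2\min(n_2,u)+2s^2+\delta.$$
The proposition now follows from Equations \ref{dims} and \ref{delta}.
\end{proof}

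\begin{example}
Let $P=(3^a,1^c)$. Then $B^\flat=0$ and $\delta=a^2+a$, so the proof gives $\dim\Sc_B-\dim\C_B\le2ac-c^2+a$. For $a=4j$ and $c=3j$ we have $n=15j$ and $2ac-c^2=n^2/15$. This is the Jordan type that occurs in the largest known families.
\end{example}

\begin{lemma}\label{numerical}
For every partition $P$ we have $\Phi(P)\le(n^2-m^2)/8$.
\end{lemma}

\begin{proof}
Put $c=n_1$, $b=n_2$, $t=s-b$ and $w=n-m=c+2s$. We must show that
$$\Delta=\frac{w^2}8+\frac{wm}4-\Phi(P)$$
is nonnegative. If $t=0$ then $\Phi(P)=-c^2$, so assume that $t>0$. Since $\Delta$ is homogeneous in the $n_p$, we may rescale them by a positive real number.

For nonnegative reals $y_2,y_3,\dots$, almost all zero, we have
\begin{equation}\label{convex}
\sum_{p\ge2}\Big(y_p^2+\frac w8\big(p-\tfrac32\big)y_p\Big)\ \ge\ \frac32\sum_{p\ge2}y_p-\frac9{4w}.
\end{equation}
To see this, apply $y^2-\lambda y\ge-\lambda_+^2/4$ with $\lambda=\frac32-\frac w8(p-\frac32)$. The function $(\frac32-\frac w8x)_+^2$ is convex, so the sum of its values at $x=\frac12,\frac32,\dots$ is at most its integral over $[0,\infty)$, which is $9/w$.

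\medskip
\noindent{\bf Case 1.} $b\le u$. Rescale so that $s=1$, and put $y_p=n_p+n_{p+1}$. Then
$$\sum y_p=2-b,\qquad\sum(p-\tfrac32)y_p=2m+\tfrac b2,$$
$$\Phi(P)=2-3b^2-\sum y_p^2+2c(1-b)-c^2.$$
Since $w=c+2$, Equation \ref{convex} gives
$$\Delta\ge\frac32-\frac32c+\frac98c^2-\frac9{4(c+2)}+3b^2-\frac{26-31c}{16}\,b.$$
We minimize over $b$ and use $\frac1{c+2}\le\frac12-\frac c4+\frac{c^2}8$. This yields
$$3072\,\Delta\ge476-1268c+1631c^2,$$
and the quadratic on the right has negative discriminant.

\medskip
\noindent{\bf Case 2.} $b>u$. Rescale so that $t=1$. Put $y_2=n_3$, and $y_p=n_p+n_{p+1}$ for $p\ge3$. Then
$$\sum y_p=2,\qquad\sum(p-\tfrac32)y_p=2m,\qquad\Phi(P)=2-\sum y_p^2+2b+2c-c^2.$$
Here $w=c+2b+2\ge2$. By Equation \ref{convex} and $c^2-c\ge-\frac14$,
$$\Delta\ge\frac{w^2}8-w+\frac{11}4-\frac9{4w}=\frac{w^3-8w^2+22w-18}{8w}.$$
The numerator is an increasing function of $w$, and it equals $2$ at $w=2$.
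\end{proof}

\begin{theorem}\label{upper}
For every $n$ we have $\dim\X_n\le\frac98n^2+2n$. Equivalently, a family of conjugacy classes of commuting pairs of $n\times n$ matrices depends on at most $n^2/8+2n$ parameters.
\end{theorem}

\begin{proof}
We prove $\gamma(n)\le n^2/8+2n$ by induction on $n$. Let $n^2+\nu(n)$ be the dimension of the variety of commuting triples of nilpotent matrices. Decomposing into joint generalized eigenspaces gives
$$\gamma(n)=\max\sum_i(\nu(d_i)+3),$$
where the maximum is over all ways of writing $n=\sum d_i$ with $d_i\geq1$. The function $n^2/8+2n$ is superadditive, so it suffices to show that $\nu(n)+3\le n^2/8+2n$. This holds for $n=1$, as $\nu(1)=-1$.

Let $n\ge2$, and let $\mathcal Z$ be an irreducible component of the variety of nilpotent triples. It is stable under conjugation, and under the action of $\GL_3$ that takes linear combinations of the three matrices. Let $P$ be the Jordan type of $X_1$ at a generic point of $\mathcal Z$. Then $X_1+tX_2$ and $X_1+tX_3$ lie in $\overline{\Oc_P}$ for every point of $\mathcal Z$ and every $t$. Hence
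$$\dim\mathcal Z\le\dim\Oc_P+\dim\Sc_B=n^2-\dim\C_B+\dim\Sc_B.$$
Note that $m\le n-2$. By Proposition \ref{recursion}, Lemma \ref{numerical} and the inductive hypothesis,
$$\dim\mathcal Z-n^2+3\le\frac{n^2-m^2}8+\frac{m^2}8+2m+3<\frac{n^2}8+2n.\qedhere$$
\end{proof}

\section{Triples with cube zero}

\begin{definition}
Let $\T_n\subset\X_n$ be the subvariety defined by $X_iX_jX_l=0$ for all $i,j,l$. For nonnegative integers $a,b,c$, put
$$Q(a,b,c)=ac-(a+c-b)^2.$$
\end{definition}

Every triple in $\T_n$ is conjugate to one of the form
$$X_i=\begin{pmatrix}0&0&0\\A_i&0&0\\C_i&B_i&0\end{pmatrix},$$
with diagonal blocks of sizes $a,b,c$ for some $a+b+c=n$. Such matrices commute if and only if $B_iA_j=B_jA_i$ for all $i,j$. Let $Z(a,b,c)$ be the variety of the $(A_i,B_i)$ satisfying these $3ac$ bilinear equations, and write
$$\dim Z(a,b,c)=3b(a+c)-3ac+E(a,b,c).$$
The $C_i$ contribute $3ac$ parameters, and the choice of a flag contributes at most $ab+bc+ac$. Therefore
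\begin{equation}\label{flag}
\dim\T_n\le n^2+\max_{a+b+c=n}\big(Q(a,b,c)+E(a,b,c)\big).
\end{equation}

We first recall the lower bound, which is essentially that of \cite{Gur,HO}.

\begin{lemma}\label{lower}
The maximum of $Q(a,b,c)$ over $a+b+c=n$ is $\kappa(n)$, and $\kappa(n)\ge(n^2-16)/15$. For $n\ge14$ we have $\dim\T_n\ge n^2+\kappa(n)$.
\end{lemma}

\begin{proof}
With $\sigma=a+c$ and $j=15\sigma-8n$, we have
$$\frac{n^2}{15}-Q(a,b,c)=\frac{j^2}{60}+\frac{(a-c)^2}4,$$
and $j\equiv a-c\pmod2$. Choose $\sigma$ with $|j|\le7$, and take $a=\lceil\sigma/2\rceil$. If $|j|\le6$, the right side is less than $1$, so $Q=\lfloor n^2/15\rfloor$. We have $|j|=7$ exactly when $n\equiv\pm1\pmod{15}$. In that case the right side is $16/15$, and no other choice makes it smaller. This proves the first assertion.

For $n\ge14$ these block sizes satisfy $c\le a\le b\le2a$. Consider the open subset of $Z(a,b,c)$ on which $(A_1\ A_2\ A_3)$ has rank $b$ and $(B_1\ B_2\ B_3)$ has rank $c$. It is nonempty: take a direct sum of $a$ monomial quotients of $\k[x,y]$, each with Hilbert function $(1,1,0)$, $(1,1,1)$, $(1,2,0)$ or $(1,2,1)$. By Krull's theorem its dimension is at least $3b(a+c)-3ac$. On this subset the flag is determined by the triple, since it consists of $\sum\mathrm{im}\,X_i$ and $\sum\mathrm{im}\,X_iX_j$. So the conjugates of these triples form a set of dimension at least $n^2+Q(a,b,c)$.
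\end{proof}

The excess $E(a,b,c)$ can be of order $n^2$. The next proposition bounds it in terms of four auxiliary ranks.

\begin{proposition}\label{excess}
Fix $a,b,c$. After exchanging $a$ and $c$ if necessary, there are nonnegative integers $\rho,p,q,h$ such that the numbers
$$e=p-q,\quad z=\rho-p-h,\quad\zeta=2(c-\rho)-p,\quad\eta=2(a-\rho)-q$$
are nonnegative and $Q(a,b,c)+E(a,b,c)\le\Psi+z$, where
\begin{align*}
\Psi={}&Q(a,b,c)+\rho(a+c-\rho)+p(2c-\rho-p)+q(2a-\rho-q)\\
&+2\rho^2-z(z+e)-b(2\rho+p+q+h).
\end{align*}
\end{proposition}

\begin{proof}
We apply Lemma \ref{bilinear}(a) to the equations of $Z(a,b,c)$. A functional on the target is a triple $\xi=(\xi_1,\xi_2,\xi_3)$ of $a\times c$ matrices. The associated form has rank $b\,\tau(\xi)$, where $\tau(\xi)$ is the rank of
$$M(\xi)=\begin{pmatrix}0&\xi_3&-\xi_2\\-\xi_3&0&\xi_1\\\xi_2&-\xi_1&0\end{pmatrix}.$$
Hence $E(a,b,c)=\dim\Xi-b\tau$ for some $\tau$ and some irreducible component $\Xi$ of the locus $\tau(\xi)=\tau$.

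The set $\Xi$ is stable under $\GL_3\times\GL_a\times\GL_c$. Let $\rho$ be the generic rank of $\xi_1$ on $\Xi$. Then every linear combination of the $\xi_i$ has rank at most $\rho$. After a change of bases, a generic point of $\Xi$ therefore has the form
$$\xi_1=\begin{pmatrix}I_\rho&0\\0&0\end{pmatrix},\qquad\xi_2=\begin{pmatrix}\alpha&U\\D&0\end{pmatrix},\qquad\xi_3=\begin{pmatrix}\alpha'&U'\\D'&0\end{pmatrix}.$$
Let $N=\ker D\cap\ker D'$ and $I=\mathrm{im}\,U+\mathrm{im}\,U'$, both subspaces of $\k^\rho$. Put $p=\dim I$ and $q=\rho-\dim N$. Let $h$ be the rank of the map $N\to\k^\rho/I$ induced by $[\alpha,\alpha']$. Transposing if necessary, which exchanges $a$ and $c$, we may assume that $p\ge q$. Then $e,z,\zeta,\eta\ge0$.

\medskip
\noindent{\bf Claim 1.} $\tau\ge2\rho+p+q+h$.

Write a vector in the kernel of $M(\xi)$ as $(f_i,g_i)_{i=1,2,3}$, with $f_i\in\k^\rho$ and $g_i\in\k^{c-\rho}$. Consider the kernel vectors with $g_1=0$. The last two block rows give $f_1\in N$, $f_2=\alpha f_1$ and $f_3=\alpha'f_1$. The first block row then gives $[\alpha,\alpha']f_1=U'g_2-Ug_3$. So $f_1$ lies in a space of dimension $\rho-q-h$. For each $f_1$, the pair $(g_2,g_3)$ lies in an affine space of dimension $2(c-\rho)-p$. Allowing $g_1\neq0$ adds at most $c-\rho$. Thus the kernel has dimension at most $3c-2\rho-p-q-h$, as claimed.

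\medskip
\noindent{\bf Claim 2.} For fixed $N$ and $I$, the pairs $(\alpha,\alpha')$ with the given $h$ form a set of dimension at most $2\rho^2-z(z+e)+z$.

The subspace $I'=I+[\alpha,\alpha']N$ has codimension $z$ in $\k^\rho$, and it varies in a Grassmannian of dimension $zh$. Once $I'$ is fixed, the condition $[\alpha,\alpha']N\subset I'$ is a system of $z(\rho-q)$ bilinear equations. The functionals on its target are matrices $\theta$ of rank at most $z$. The rank of the form $\tr\theta[\alpha,\alpha']$ is the dimension of the conjugacy class of $\theta$.

The characteristic polynomials of matrices of rank at most $z$ depend on $z$ parameters, and each belongs to finitely many classes. So the $\theta$ whose class has dimension $j$ form a set of dimension at most $j+z$. By Lemma \ref{bilinear}(a), the system has a solution set of dimension at most $2\rho^2-z(\rho-q)+z$. Adding $zh$ and using $\rho-q-h=z+e$ proves the claim.

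\medskip
The matrix $\xi_1$ depends on $\rho(a+c-\rho)$ parameters. The pair $(U,U')$ depends on $p(2c-\rho-p)$ parameters, and $(D,D')$ on $q(2a-\rho-q)$. Together with the two claims, this gives the stated bound for $Q+\dim\Xi-b\tau$.
\end{proof}

\begin{lemma}\label{identity}
With the notation of Proposition \ref{excess} and $n=a+b+c$, we have
\begin{align*}
\frac{n^2}{15}-\Psi={}&\frac{\big(32b-28(a+c)+30\rho+15(p+q+h)\big)^2}{960}+\frac{(2\zeta-2\eta-e)^2}{64}\\
&+\frac58e\eta+\frac{(4q+13h+6z)(\zeta+\eta)}{16}+\frac R{64},
\end{align*}
where
$$R=48q^2+9h^2+36z^2-32qz-4hz+16qh+e(32q+6h+20z).$$
Moreover,
\begin{equation}\label{R}
R\ge16q^2+5h^2+27z^2+6e(q+h+z).
\end{equation}
\end{lemma}

\begin{proof}
Substitute $p=q+e$, $\rho=e+q+h+z$, $c=\rho+(p+\zeta)/2$ and $a=\rho+(q+\eta)/2$. Both sides become quadratic forms in the independent variables $b,e,q,h,z,\zeta,\eta$, and expanding shows that they agree. (The first term comes from completing the square in $b$.) Equation \ref{R} follows from $32qz\le32q^2+8z^2$ and $4hz\le4h^2+z^2$.
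\end{proof}

\begin{theorem}\label{cube}
For every $n$ we have $\dim\T_n<\frac{16}{15}n^2+\frac35$. For all sufficiently large $n$,
$$\dim\T_n=n^2+\kappa(n).$$
\end{theorem}

\begin{proof}
By Equation \ref{flag} and Proposition \ref{excess}, it is enough to bound $\Psi+z$. All five terms on the right side of Lemma \ref{identity} are nonnegative, and $R\ge27z^2$. Since $z$ is an integer,
$$\Psi+z\le\frac{n^2}{15}+z-\frac{27}{64}z^2\le\frac{n^2}{15}+\frac{37}{64}.$$
This proves the first assertion.

For the second, Lemma \ref{lower} gives the lower bound. Suppose that $\Psi+z>\kappa(n)$. We will show that $n$ is bounded by an absolute constant. The right side of Lemma \ref{identity} is less than $z+16/15$. By Equation \ref{R}, $z$ is bounded, and hence so is each of the five terms.

\medskip
\noindent{\bf Case 1.} $q+h+z\ge1$. Equation \ref{R} bounds $q$, $h$ and $e$, and the fourth term bounds $\zeta$ and $\eta$. So $a$ and $c$ are bounded. The first term then bounds $b$.

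\medskip
\noindent{\bf Case 2.} $q=h=z=0$, so that $\rho=p=e$. If $e=0$, then $\Psi=Q(a,b,c)\le\kappa(n)$. If $\eta=0$, then $a=\rho$ and
$$\Psi=Q(a,b,c)+3ac-3ab=Q(a,c,b)\le\kappa(n).$$
Both contradict our assumption, so $e\ge1$ and $\eta\ge1$. The third term bounds $e$ and $\eta$, the second bounds $\zeta$, and the first bounds $b$.

\medskip
In both cases $n$ is bounded, and the theorem follows.
\end{proof}

Adding scalar matrices to the triples in $\T_n$ gives a subvariety $\T_n'\subset\X_n$ of dimension $\dim\T_n+3$. The closure of the set of simultaneously diagonalizable triples has dimension $n^2+2n$. So for $n\ge2$, the inequality $\dim\T'_n\ge n^2+2n$ forces $\X_n$ to be reducible.

\begin{corollary}\label{29}
Let $n\ge2$. Then $\dim\T_n'\ge n^2+2n$ if and only if $n\ge29$.
\end{corollary}

\begin{proof}
For $2\le n\le28$ we have $n^2/15+3/5<2n-3$, so Theorem \ref{cube} gives $\dim\T_n'<n^2+2n$. For $n\ge29$ we have $(n^2-16)/15\ge2n-3$, and Lemma \ref{lower} applies.
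\end{proof}

\begin{remark}
The arguments of this section do not use the characteristic of $\k$. In Section 1 it is needed only for the $\mathfrak{sl}_2$-theory in Lemma \ref{adjacent}.
\end{remark}

Combining Theorem \ref{upper} with Lemma \ref{lower}, we have
$$\kappa(n)+3\ \le\ \dim\X_n-n^2\ \le\ \frac{n^2}8+2n\qquad(n\ge14).$$
We conjecture that the lower bound is an equality for large $n$. By Theorem \ref{cube}, a counterexample would have to involve triples whose nilpotent parts have a nonzero product of length three. Proposition \ref{recursion} leaves unused the coefficients of $[Y,Z]$ of depth zero and most of those of depth one. An improvement on $1/8$ by this method would need to bring those equations into the count.

\begin{thebibliography}{99}

\bibitem{Basili} R.~Basili. On the maximum nilpotent orbit which intersects the centralizer of a matrix. arXiv:1710.03588.

\bibitem{Gal} P.~X. Gallagher. The number of conjugacy classes in a finite group. {\em Math. Z.}, 118:175--179, 1970.

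\bibitem{Ger} M.~Gerstenhaber. On dominance and varieties of commuting matrices. {\em Ann. of Math.}, 73:324--348, 1961.

\bibitem{Gur} R.~Guralnick. A note on commuting pairs of matrices. {\em Linear Multilinear Algebra}, 31:71--75, 1992.

\bibitem{HO} J.~Holbrook and M.~Omladi\v{c}. Approximating commuting operators. {\em Linear Algebra Appl.}, 327:131--149, 2001.

\bibitem{IKM} J.~Irving, T.~Ko\v{s}ir, and M.~Mastnak. A proof of the Box Conjecture for commuting pairs of matrices. arXiv:2403.18574.

\bibitem{Kha} L.~Khatami. The poset of the nilpotent commutator of a nilpotent matrix. arXiv:1202.6089.

\bibitem{Kos} T.~Ko\v{s}ir. Jordan types for pairs of commuting nilpotent matrices: A survey. arXiv:2606.02026.

\bibitem{LNS} P.~Levy, N.~V. Ngo, and K.~\v{S}ivic. Commuting varieties and cohomological complexity theory. {\em J. London Math. Soc.}, 106, 2022.

\bibitem{MT} T.~Motzkin and O.~Taussky. Pairs of matrices with property L. II. {\em Trans. Amer. Math. Soc.}, 80:387--401, 1955.

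\bibitem{Pa} D.~I. Panyushev. Two results on centralisers of nilpotent elements. {\em J. Pure Appl. Algebra}, 212(4):774--779, 2008.

\bibitem{Siv3} K.~\v{S}ivic. On varieties of commuting triples III. {\em Linear Algebra Appl.}, 437:393--460, 2012.

\bibitem{Siv26} K.~\v{S}ivic. 2-step ideals and commuting matrices. arXiv:2609.24491.

\bibitem{Str} V.~Strassen. Rank and optimal computation of generic tensors. {\em Linear Algebra Appl.}, 52/53:645--685, 1983.

\end{thebibliography}
\end{document}
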